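\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[OT2,T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Brun}{Br_{un}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dlog}{dlog}
\let\H\undefined
\DeclareMathOperator{\H}{H}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
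\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\h}{\mathrm{h}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Purity for the unramified Brauer group of wild stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loughran and Santens showed that the unramified Brauer group of a smooth proper tame Deligne--Mumford stack is cut out by residues along its sectors. We study what happens in characteristic $p$ without tameness. Their criterion remains true away from $p$ for all smooth proper stacks and for GIT quotient stacks. It remains true at $p$ for quotients of smooth proper varieties by reductive groups whose component group has order prime to $p$. In general it is false at $p$. Over finite and algebraically closed fields we repair it, for every smooth proper Deligne--Mumford stack, by adding finitely many wild sectors. We also determine the $p$-primary part of the unramified Brauer group of $BG$ for every linear algebraic group $G$ over a perfect field.
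\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Purity and sectors}
Let $\X$ be a smooth algebraic stack of finite type over a field $k$. Loughran and Santens \cite[Def.~5.10]{LS} call $b \in \Br \X$ \emph{unramified} if $b(x) \in \Br \O$ for every DVR $\O$ containing $k$ and every $x \in \X(\Frac \O)$. The resulting group $\Brun \X$ enters their conjecture for the leading constant in Malle's conjecture.

To compute it they use the cyclotomic inertia stack $I_\mu \X = \coprod_n \Hom_{\mathrm{rep}}(B\mu_n,\X)$. A connected component $\cS$ of $I_\mu\X$ is called a \emph{sector}, and it carries a universal map $f_{\cS}: (B\mu_n)_{\cS} \to \X$. Put
$$\Br_\mu \X = \{ b \in \Br \X : f_{\cS}^* b \in \Br \cS \text{ for all sectors } \cS\}.$$
This is the common kernel of residue maps $\partial_{\cS}: \Br \X \to \H^1(\cS,\Q/\Z)$. Their purity theorem \cite[Thms.~1.8, 5.19]{LS} reads as follows.

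\begin{theorem*}[Loughran--Santens]
If $\X$ is smooth, proper, tame and Deligne--Mumford, then $\Brun \X = \Br_\mu \X$.
\end{theorem*}

This extends Bogomolov's formula \cite{Bog}; see \cite{KT,Luc} for other extensions. Tameness excludes $BG$ when the characteristic divides $|G|$, as well as many moduli stacks in small characteristic. The subject of this paper is purity without that hypothesis. From now on $k$ has characteristic $p>0$.

\subsection{Main results}

\subsubsection{Purity via sectors}
We allow arbitrary stabilisers, and we allow $p \mid n$ in the definition of $I_\mu \X$.

\begin{theorem}[Purity via sectors] \label{thm:sectors}
Let $\X$ be a smooth algebraic stack over $k$. Then $\Brun \X \subseteq \Br_\mu \X$.
\begin{enumerate}
\item The two groups have the same elements of finite order prime to $p$ if
\begin{enumerate}
\item $\X$ is proper; or
\item $\X$ has a proper adequate moduli space $X$ and is, \'etale locally on $X$, the quotient of an affine scheme by some $\GL_N$.
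\end{enumerate}
\item The two groups are equal if
\begin{enumerate}
\item $\X = [Y/G]$, where $Y$ is a smooth proper scheme, $G$ is a linear algebraic group with $p \nmid |\pi_0(G)|$, and either $G^0$ is reductive or $k$ is perfect; or
\item $\X$ has affine diagonal and a proper good moduli space.
\end{enumerate}
\end{enumerate}
\end{theorem}

In (2a) nothing is assumed about the stabilisers of the action or about the Weyl group. As $\Brun$ is a birational invariant \cite[Lem.~5.14]{LS}, this case computes the whole unramified Brauer group of any dense open substack of $[Y/G]$, for instance a wild GIT stable locus.

The proof in \cite{LS} rests on the valuative criterion of Bresciani and Vistoli \cite{BV}, which extends points to root stacks. Bejleri, Inchiostro and Satriano \cite{BIS} prove that criterion for good moduli spaces, and (2b) is a short deduction from their theorem. They also treat reductive gerbes whose Weyl group has order prime to $p$, and they leave the case of adequate moduli spaces open. For the other cases we prove new valuative criteria (Theorem~\ref{thm:valuative}).

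\subsubsection{Wild sectors}
At $p$ more residues are needed. A \emph{loop} of $\X$ consists of a perfect field $F$, a $k$-algebra structure on $F[[t]]$, and a point $x \in \X(F((t)))$. It has a Witt residue $\partial_x: \Br \X \to \H^1(F,\Q/\Z)$.

For $k$ perfect, a \emph{wild sector} consists of a finitely generated field $F/k$ and a point $x \in \X(F(t)^{\h})$, where $F(t)^{\h}$ is the henselisation of $F(t)$ at $t=0$. Thus it is a family of punctured germs of curves in $\X$, parametrised by a variety with function field $F$. It gives a loop over the perfect closure of $F$, and hence a residue in $\H^1(F,\Q/\Z)$. The idea that families of arcs should replace sectors on wild stacks comes from Darda and Yasuda's work on heights \cite{DY}.

\begin{theorem}[Wild purity] \label{thm:wild}
Let $\X$ be a smooth algebraic stack over $k$.
\begin{enumerate}
\item An element $b \in \Br \X$ is unramified if and only if $\partial_x b = 0$ for every loop $x$.
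\item Suppose that $\X$ is proper and Deligne--Mumford, and that $k$ is finite or algebraically closed. Then there are finitely many wild sectors $(F_1,x_1),\dots,(F_r,x_r)$ such that the sequence
$$0 \to \Brun \X \to \Br \X \to \bigoplus_{\cS} \H^1(\cS,\Q/\Z) \oplus \bigoplus_{i=1}^r \H^1(F_i,\Q_p/\Z_p),$$
given by the $\partial_{\cS}$ and the $p$-primary parts of the $\partial_{x_i}$, is exact.
\end{enumerate}
\end{theorem}

The proof does not use resolution of singularities. The next theorem shows that the restrictions at $p$ in Theorem~\ref{thm:sectors} are needed. It also shows that wild sectors cannot be replaced by maps from $B(\Z/p^r\Z)$, $B\alpha_p$ or any other classifying stack, even over non-reduced bases.

\begin{theorem}[Sharpness] \label{thm:sharp}
\hfill
\begin{enumerate}
\item Over any $k$ there is a smooth proper Deligne--Mumford surface $\X$ and a ramified $b \in \Br \X$ of order $p$ with the following property. For every $k$-stack $S$, every flat finitely presented group scheme $A$ over $S$ and every $f: B_SA \to \X$, we have $f^*b \in \Br S$. In particular $\Brun \X \neq \Br_\mu \X$.
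\item Let $k$ be algebraically closed and $G$ a linear algebraic group. Then $\Brun [Y/G] = \Br_\mu [Y/G]$ for all smooth proper $G$-schemes $Y$ if and only if $p \nmid |\pi_0(G)|$.
\item The least possible $r$ in Theorem~\ref{thm:wild}(2) is unbounded among surfaces over finite fields which have a single stacky point, with stabiliser $\Z/p\Z$.
\end{enumerate}
\end{theorem}

\begin{remark}
The wild sectors in Theorem~\ref{thm:wild}(2) come from a noetherian argument, so they are neither canonical nor explicit. We have not been able to decide whether finitely many suffice over every perfect field.
\end{remark}

\subsubsection{The stack $BG$}
For classifying stacks the $p$-primary part has a closed formula, whatever the component group. Let $\widehat{G} = \Hom(G_{\bar k},\Gm)$, and let $\Sha^1_{\mathrm{cyc}}(k,\widehat{G})$ be the group of classes in $\H^1(k,\widehat G)$ which vanish on every procyclic subgroup of $\Gamma_k$.

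\begin{theorem}[Bogomolov's formula at $p$] \label{thm:BG}
Let $G$ be a linear algebraic group over a perfect field $k$. Then
$$(\Brun BG)\{p\} \cong \Sha^1_{\mathrm{cyc}}(k,\widehat G)\{p\}.$$
In particular $\Brun BG$ has no $p$-torsion if $k$ is finite or algebraically closed.
\end{theorem}

Formulae of this shape are known for connected groups in characteristic $0$ or away from $p$ \cite{BDH,Dhi}; see also Blinstein and Merkurjev \cite{BM}, who study $p$-torsion for connected reductive groups. For disconnected groups such a formula is false at primes other than $p$, by the finite examples in \cite{Bog}. At $p$ it holds because every finite $p$-group occurs as a Galois group over $F((t))$.

\subsection{Structure of the paper}
In \S\ref{sec:loops} we reduce to perfect residue fields, proving Theorem~\ref{thm:wild}(1). In \S\ref{sec:valuative} we prove the valuative criteria, and in \S\ref{sec:purity} we deduce Theorem~\ref{thm:sectors}. The finiteness in Theorem~\ref{thm:wild}(2) is proved in \S\ref{sec:wild}, and Theorem~\ref{thm:BG} in \S\ref{sec:BG}. We finish in \S\ref{sec:examples} with the examples which give Theorem~\ref{thm:sharp}.

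\subsection{Notation and conventions}
The stack $\X$ is always of finite type over $k$, with quasi-compact and separated diagonal. Cohomology is fppf cohomology and $\Br = \H^2(-,\Gm)$. A linear algebraic group is a smooth affine group scheme, not necessarily connected. We write $\Gamma_K$ for the absolute Galois group of $K$, $M\{p\}$ for the $p$-primary torsion of $M$, and $\wp(a) = a^p-a$. The class of a cyclic algebra is denoted $(\chi,c)$, or $[a,c)$ if $\chi$ is the Artin--Schreier character of $a$. We use two standard facts.
\begin{enumerate}
\item[(B1)] On a smooth stack, restriction of Brauer classes to a dense open substack is injective. It is bijective if the complement has codimension at least $2$ \cite[\S5.1]{LS}.
\item[(B2)] A class which is killed by a finite flat cover of degree $d$ is represented by an Azumaya algebra of degree $d$, and so is killed by $d$. (Take the endomorphisms of the push-forward of a twisted line bundle.)
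\end{enumerate}

\section{Residues along loops} \label{sec:loops}

\subsection{The Witt residue}
Let $F$ be a field, $\O = F[[t]]$ and $K = F((t))$, so that $\Br \O = \Br F$. If $F$ is perfect, then by Witt's theorem \cite[XII, \S3]{SerLF} every $\beta \in \Br K$ is uniquely of the form
\begin{equation} \label{eqn:Witt}
\beta = \beta_0 + (\chi,t), \qquad \beta_0 \in \Br F, \quad \chi \in \H^1(F,\Q/\Z).
\end{equation}
We put $\partial \beta = \chi$, and $\partial_x b = \partial(b(x))$ for a loop $x$. The decomposition \eqref{eqn:Witt} also holds over $F(t)^{\h}$, which has the same Brauer group as $K$ \cite[Prop.~7.1.8]{CTS}. It holds for imperfect $F$ if $\beta$ has order prime to $p$.

Let $F$ be perfect and $L/K$ finite. By \eqref{eqn:Witt}, the residue of $\beta_L$ is the ramification index times the restriction of $\partial \beta$. Hence
\begin{equation} \label{eqn:degree}
\partial(\beta_L) = 0 \quad \Longrightarrow \quad [L:K]\,\partial \beta = 0.
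\end{equation}

\subsection{Reduction to perfect residue fields}
It suffices to test unramifiedness on rings $F[[t]]$, with $F$ an arbitrary field \cite[Lem.~5.12]{LS}. So Theorem~\ref{thm:wild}(1) follows from the next result.

\begin{proposition} \label{prop:perfect}
Let $F$ be any field of characteristic $p$ and $\beta \in \Br K \setminus \Br \O$. There is a perfect field $F'$ and a homomorphism $\phi: F[[t]] \to F'[[t]]$ with $\phi(t) = t$ such that $\partial(\phi_*\beta) \neq 0$.
\end{proposition}

The proof applies Borger's generic residual perfection \cite{Bor} to Kato's filtration \cite{Kat}. Finer results of this kind, for varieties over local fields, are due to Bright and Newton \cite{BN} and to Krishna and Majumder \cite{KM}.

\begin{proof}
Replacing $\beta$ by a multiple, we may assume that it has prime order $\ell$ modulo $\Br \O$. If $\ell \neq p$ then \eqref{eqn:Witt} applies, and we take $F'$ to be the perfect closure of $F$. So let $\ell = p$. As $\Br F$ is $p$-divisible, we may assume that $p\beta = 0$.

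There is a functorial additive surjection $\Omega^1_K \to (\Br K)[p]$ with $a \dlog c \mapsto [a,c)$. It kills exact forms and the forms $\wp(a)\dlog c$ \cite[\S9.2]{GS}, and it maps $\O\,d\O$ into $\Br \O$. Hence, modulo $\Br \O$, the class $\beta$ is represented by a form
$$\omega = \sum_{i=0}^m t^{-i}(\omega_i + a_i \dlog t), \qquad \omega_i \in \Omega^1_F, \quad a_i \in F.$$
Choose such a form with $m$ minimal. If $m=0$ then $\beta \equiv [a_0,t)$ with $a_0 \notin \wp(F)$, and again the perfect closure works. Assume that $m>0$.

Let $(z_j)_{j \in J}$ be a $p$-basis of $F$ with dual derivations $D_j$, and write $\omega_m = \sum_j c_j\,dz_j$. Let $R = F[u_{ij} : 1 \leq i \leq m,\ j \in J]$, and give $u_{ij}$ weight $i$. As $F$ is formally \'etale over the polynomial ring $\F_p[z_j]$ \cite[\S26]{Mat}, there is a unique homomorphism $\phi: F \to R[[t]]$ with
$$\phi(c) \equiv c \bmod t, \qquad \phi(z_j) = z_j + \sum_{i=1}^m u_{ij}t^i.$$
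By uniqueness, the coefficient of $t^i$ in $\phi(c)$ is homogeneous of weight $i$, and
\begin{equation} \label{eqn:Taylor}
\phi(c) = c + \sum_{i,j} D_j(c)u_{ij}t^i + (\text{terms of degree at least $2$ in the $u_{ij}$}).
\end{equation}
Extend $\phi$ continuously by $\phi(t)=t$, and let $F'$ be the perfect closure of $\Frac R$.

By Schmid's formula \cite[XIV, \S5]{SerLF}, the residue $\partial(\phi_*\beta)$ is the Artin--Schreier character of $\rho = \Res_{t=0} \phi_*\omega \in R$. The $i$th summand of $\omega$ contributes the part of $\rho$ of weight $i$. In particular the part of weight $m$ is
$$\rho_m = \text{the coefficient of $t^m$ in }\ \phi(a_m) + \sum_j \phi(c_j) \sum_{i=1}^m i\,u_{ij}t^i.$$
Suppose for a contradiction that $\rho = \wp(w)$ with $w \in F'$. Then $w$ is separable over $\Frac R$ and integral over $R$, so $w \in R$. Comparing terms of highest weight, we see that $\rho_m$ is a $p$th power in $R$, possibly zero. So the coefficient of each $u_{mj}$ in $\rho_m$ vanishes. By \eqref{eqn:Taylor} this says that
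$$m\omega_m + da_m = 0.$$

If $p \nmid m$, then the $m$th summand of $\omega$ is the exact form $-d(a_mt^{-m})/m$. This contradicts the minimality of $m$.

If $p \mid m$, then $a_m = a^p$ for some $a \in F$, so $\phi(a_m)$ contributes a $p$th power to $\rho_m$. For $j \neq l$, the coefficient of $u_{1j}u_{m-1,l}$ in $\rho_m$ is therefore $D_l(c_j) + (m-1)D_j(c_l)$. It must vanish, so $\omega_m$ is closed. By Cartier's theorem $\omega_m = dg + \sum_j e_j^p \dlog z_j$ with $g,e_j \in F$. The $m$th summand of $\omega$ is then
$$d(t^{-m}g) + \sum_j (t^{-m/p}e_j)^p \dlog z_j + (t^{-m/p}a)^p \dlog t.$$
This has the same Brauer class as $t^{-m/p}(\sum_j e_j \dlog z_j + a \dlog t)$, which again contradicts minimality.
\end{proof}

\section{Valuative criteria} \label{sec:valuative}

\subsection{Tame loops}
In this section $F$ is perfect, $\O = F[[t]]$, $K = F((t))$ and $v(t)=1$. Every finite extension of $K$ has the same form. Let
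$$\D_n = [\Spec \O[s]/\mu_n], \qquad s^n = t,$$
be the $n$th root stack of $\O$, where $n$ may be divisible by $p$. It contains $\Spec K$ as a dense open substack. There is a closed immersion $\iota: (B\mu_n)_F \to \D_n$, and the $\mu_n$-torsor $\Spec \O[s] \to \D_n$ gives a retraction $\kappa: \D_n \to (B\mu_n)_F$.

\begin{definition}
A loop $x \in \X(K)$ is \emph{tame} if it extends to a $k$-morphism $\D_n \to \X$ for some $n$.
\end{definition}

\begin{theorem} \label{thm:valuative}
Let $x \in \X(K)$ be a loop.
\begin{enumerate}
\item In cases (1a) and (1b) of Theorem~\ref{thm:sectors}, for each prime $\ell \neq p$ the loop $x$ becomes tame over a finite extension of $K$ of degree prime to $\ell$.
\item In case (2a) of Theorem~\ref{thm:sectors}, the loop $x$ is tame.
\end{enumerate}
\end{theorem}

\subsection{A fixed point argument}
The relation between root stack points of a quotient stack and convex subsets of a building appears in work of Groechenig, Wyss and Ziegler \cite{GWZ}. We combine it with a fixed point argument, as Bruhat and Tits do for torsors \cite{BT87}.

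\begin{proposition} \label{prop:descent}
Let $\GL_N$ act on an affine $\O$-scheme $Y$ of finite type, and let $x \in [Y/\GL_N](K)$. Suppose that $x_L$ extends to an $\O_L$-point for some finite tamely ramified Galois extension $L/K$. Then $x$ extends to $\D_n$ for some $n$.
\end{proposition}
\begin{proof}
Lift $x$ to $y \in Y(K)$. By assumption $g_0^{-1}y \in Y(\O_L)$ for some $g_0 \in \GL_N(L)$. Replace $Y$ by the closure of its generic fibre. Then $Y$ is an invariant closed subscheme of a representation $V$ of $\GL_N$ on a finite free $\O$-module. We may assume that $y \neq 0$. Let $V = \bigoplus_\chi V_\chi$ be the weight decomposition for the diagonal torus. The valuation of a vector means the least valuation of its coordinates.

Let $\mathcal{B}$ be the set of additive norms on $L^N$. For $g \in \GL_N(L)$ the norms
$$\nu_{g,a}(g\xi) = \min_i\,(v(\xi_i) + a_i), \qquad a \in \R^N,$$
form an apartment. Any two norms lie in a common apartment, and the Euclidean metrics on the apartments make $\mathcal{B}$ a complete CAT(0) space \cite{BT72,BT84}. The group $\Gal(L/K)$ acts on it by isometries. Define
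$$\Phi(\nu_{g,a}) = \min_\chi \left(v((g^{-1}y)_\chi) + \langle \chi,a\rangle\right).$$
This depends only on the norm. Indeed, take a valued extension $\Omega$ of $L$ with value group $\R$. The unit ball of the extended norm is $h\O_\Omega^N$, where $h = g\diag(\lambda_i)$ and $v(\lambda_i) = -a_i$. We have $\Phi(\nu_{g,a}) = v(h^{-1}y)$, which depends only on $h\GL_N(\O_\Omega)$.

On each apartment $\Phi$ is concave and Lipschitz, with a constant depending only on $V$. So the set $\{\Phi \geq 0\}$ is closed and convex. It contains $\nu_{g_0,0}$, and it is Galois stable as $y \in V(K)$. By the Bruhat--Tits fixed point theorem \cite[\S3.2]{BT72}, it contains a Galois invariant norm $\nu$.

The restriction of $\nu$ to $K^N$ agrees with some $\nu_{g,a}$ with $g \in \GL_N(K)$. We claim that $\nu = \nu_{g,a}$ on all of $L^N$; this is a special case of Rousseau's tame descent \cite{Rou}. The ultrametric inequality gives $\nu \geq \nu_{g,a}$. For the converse write $L = L_0(\varpi)$, where $L_0/K$ is unramified, $\varpi^e$ is a uniformiser of $L_0$ and $p \nmid e$. Let $(u_i)$ and $(u_i^*)$ be trace-dual bases of $\O_{L_0}$ over $\O$. Then the $u_i\varpi^j$ and the $u_i^*\varpi^{-j}/e$, for $0 \leq j < e$, are trace-dual bases $(\epsilon_\alpha)$ and $(\epsilon_\alpha^*)$ of $L/K$, with $v(\epsilon_\alpha) + v(\epsilon^*_\alpha) = 0$. For $w \in L^N$ we have $w = \sum_\alpha \epsilon_\alpha \Tr(\epsilon_\alpha^*w)$. As $\nu$ is invariant, this gives
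$$\nu_{g,a}(w) \geq \min_\alpha \left(v(\epsilon_\alpha) + \nu(\Tr(\epsilon_\alpha^* w))\right) \geq \nu(w),$$
which proves the claim.

So for some $g \in \GL_N(K)$ the inequalities $v((g^{-1}y)_\chi) + \langle \chi,a\rangle \geq 0$ have a real solution $a$. They have integer coefficients, so there is a solution in $\frac{1}{n}\Z^N$ for some $n$. Let $\lambda$ be the cocharacter $z \mapsto \diag(z^{na_i})$. Then $\lambda(s)g^{-1}y \in Y(\O[s])$, and this point is equivariant for $\lambda: \mu_n \to \GL_N$. It defines a map $\D_n \to [Y/\GL_N]$. Over $K$ the element $\lambda(s)g^{-1}$ identifies this map with $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:valuative}}
(1) In both cases $\X$ is universally closed over $k$; for (1b) see \cite[Thm.~5.3.1]{Alp}. So $x_L$ extends to some $\xi \in \X(\O_L)$ for a finite extension $L/K$ \cite[App.~A]{AHH}, which we may take to be normal. Let $K'$ be the fixed field of a Sylow $\ell$-subgroup $\Gamma$ of $\Aut(L/K)$. Then $\ell \nmid [K':K]$, and $L/K'$ is Galois and tamely ramified. Replace $K$ by $K'$.

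If $\X$ is proper then its diagonal is proper. So the descent isomorphisms $\sigma^*\xi_L \cong \xi_L$, for $\sigma \in \Gamma$, extend uniquely to $\O_L$. Hence $\xi$ descends to $[\Spec \O_L/\Gamma]$. As $L/K$ is tamely ramified, this stack is $\D_e$, where $e$ is the ramification index.

In case (1b) the map $\Spec K \to X$ extends to $\Spec \O$. Then $x$ and $\xi$ are points of $\cZ = \X \times_X \Spec \O$. By assumption there is a finite \'etale Galois extension $\O'/\O$, of degree $d$ say, and a vector bundle on $\cZ_{\O'}$ whose classifying map to $B\GL_N$ is affine. Push this bundle forward to $\cZ$. After base change to $\O'$, the classifying map of the push-forward factors as
$$\cZ_{\O'} \to B(\GL_N^d) \to B\GL_{Nd}.$$
The first map is affine, since its composition with one projection to $B\GL_N$ is affine and that projection has affine diagonal. The second is affine since $\GL_{Nd}/\GL_N^d$ is affine. By descent $\cZ$ is the quotient of an affine scheme by $\GL_{Nd}$, and Proposition~\ref{prop:descent} applies.

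(2) First let $\X = BG$ with $G^0$ reductive. Choose an embedding $G \subseteq \GL_N$. Then $BG = [(\GL_N/G)/\GL_N]$, and $\GL_N/G$ is affine by Matsushima's criterion. By Proposition~\ref{prop:descent}, it suffices to show that the torsor $x$ becomes trivial over the maximal tamely ramified extension $K^{\mathrm{t}}$ of $K$. The group $\pi_0(G)$ has order prime to $p$. As $k \subset \O$, it becomes constant over an unramified extension of $K$. So over $K^{\mathrm{t}}$ the torsor $x$ reduces to $G^0$. Since $F$ is perfect, $K^{\mathrm{t}}$ is a $C_1$ field by Lang's theorem. Hence $\H^1(K^{\mathrm{t}},G^0)$ is trivial, by the theorem of Steinberg and Borel--Springer \cite[II.3.3, III.2.3]{SerGC}.

Next let $\X = BG$ with $k$ perfect, so that $k \subseteq \bigcap_r \O^{p^r} = F$. The unipotent radical $U$ of $G$ is split, so $\H^1(E,G) \to \H^1(E,G/U)$ is bijective for every field $E/k$ \cite[Lem.~7.3]{GMB}. By the previous case, the image of $x$ extends to a $G/U$-torsor $Q$ on some $\D_n$. We have $Q \cong \kappa^*\iota^*Q$. Indeed, the isomorphisms between these torsors form a smooth affine $\D_n$-scheme with a section over $(B\mu_n)_F$, and this section lifts because $\mu_n$ is linearly reductive and $\O$ is complete.

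Now $\iota^*Q$ consists of a torsor $Q_0$ over $F$ and a homomorphism $\mu_n \to \Aut(Q_0)$. Lift $Q_0$ to a $G$-torsor $P_0$. The homomorphism lifts to $\Aut(P_0)$, because over a perfect field any extension of $\mu_n$ by a smooth connected unipotent group splits \cite[XVII, Thm.~5.1.1]{SGA3}. We obtain a $G$-torsor $P$ on $(B\mu_n)_F$ which lifts $\iota^*Q$. By the above bijection for $E=K$, the torsor $\kappa^*P$ extends $x$.

Finally let $\X = [Y/G]$, and extend the image of $x$ in $BG$ to $\D_n$. Then $x$ is a generic section of the proper representable map $\X \times_{BG} \D_n \to \D_n$. It extends over the DVR $\O[s]$. The two pull-backs of this extension to $\mu_n \times \Spec \O[s]$ agree over $K$, hence everywhere by flatness and separatedness. So the extension descends to $\D_n$. \qed

\section{Purity via sectors} \label{sec:purity}

\subsection{Sectors of Artin stacks}
Let $\X$ be smooth. The fibre of $\Hom(B\mu_n,\X) \to \X$ at $x$ is $\Hom(\mu_n,\Aut x)$, a closed subspace of a Weil restriction along the finite flat scheme $\mu_n$. Injectivity of a homomorphism is an open condition, so $I_\mu \X$ is algebraic and locally of finite type.

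It is also smooth. The obstruction to extending a representable map $f$ along a square-zero thickening of affine schemes with ideal $I$ lies in $\mathrm{Ext}^1(Lf^*L_{\X/k},I)$ \cite{Ols06}. This group vanishes, since $L_{\X/k}$ is perfect of amplitude $[0,1]$ and $\mu_n$ is linearly reductive.

For any $n$ and any stack $S$, the map $\pi: (B\mu_n)_S \to S$ has a section and satisfies $\mathrm{R}^1\pi_*\Gm = \Z/n\Z$ and $\mathrm{R}^2\pi_*\Gm = 0$ \cite[\S3]{Ach}. So there is a functorial decomposition
\begin{equation} \label{eqn:Bmu}
\Br (B\mu_n)_S = \Br S \oplus \H^1(S,\Z/n\Z).
\end{equation}
The residue $\partial_{\cS}b$ is the second component of $f_{\cS}^*b$. The next lemma extends the formal part of the proof of \cite[Thm.~5.19]{LS} to all $n$.

\begin{lemma} \label{lem:formal}
Let $\X$ be smooth and $b \in \Br \X$.
\begin{enumerate}
\item We have $b \in \Br_\mu \X$ if and only if $f^*b \in \Br F$ for all fields $F/k$, all $n$ and all $f: (B\mu_n)_F \to \X$.
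\item If $b$ is unramified then $b \in \Br_\mu \X$.
\item If $b \in \Br_\mu \X$ then $\partial_x b = 0$ for every tame loop $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every such $f$ factors through a representable map $(B\mu_m)_F \to \X$ with $m \mid n$, that is, through an $F$-point of a sector. So by \eqref{eqn:Bmu} the stated condition says that each $\partial_{\cS}b$ vanishes at all field-valued points. As $\cS$ is normal, this is equivalent to $\partial_{\cS}b = 0$ \cite[Lem.~5.5]{LS}.

(2) Consider the maps $\Spec F(t) \to [\A^1_F/\mu_n] \to (B\mu_n)_F$, where the first is the generic point. Their composition is injective on Brauer groups, by (B1) and because the second map has a section. The image of $f^*b$ is unramified, so it lies in $\Br \P^1_F = \Br F$. Hence $f^*b \in \Br F$.

(3) Let $\beta \in \Br \D_n$ be the pull-back of $b$. By (1) we may subtract an element of $\Br \O$ and assume that $\iota^*\beta = 0$. We show that $\beta = 0$. As $\Br \O[s] = \Br F$, the class $\beta$ is killed by the cover $\Spec \O[s] \to \D_n$. By (B2) it is represented by a $\Z/n\Z$-graded Azumaya algebra $A$ over $\O[s]$. Since $\iota^*\beta = 0$, the algebra $A/sA$ is the endomorphism algebra of a graded vector space. It therefore contains an idempotent of rank $1$ and degree $0$. This lifts to an idempotent $\epsilon$ of the finite $\O$-algebra $A_0$. Then $A \cong \mathrm{End}(A\epsilon)$ as graded algebras, so $\beta = 0$.
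\end{proof}

\subsection{Proof of Theorem \ref{thm:sectors}}
The inclusion $\Brun \X \subseteq \Br_\mu \X$ is Lemma~\ref{lem:formal}(2). Let $b \in \Br_\mu \X$ and let $x$ be a loop. By Theorem~\ref{thm:wild}(1) we must show that $\partial_x b=0$.

In cases (1a) and (1b), combine Theorem~\ref{thm:valuative}(1), Lemma~\ref{lem:formal}(3) and \eqref{eqn:degree}. For each prime $\ell \neq p$, we find that $\partial_xb$ is killed by an integer prime to $\ell$. So it is $p$-primary, and it vanishes if $b$ has order prime to $p$.

In cases (2a) and (2b) it suffices to see that $x$ is tame. For (2a) this is Theorem~\ref{thm:valuative}(2). For (2b) we use \cite[Thm.~1.1]{BIS}: if $\X$ has affine diagonal and a good moduli space $X$, then any $K$-point whose image in $X$ extends to $\O$ itself extends to some $\D_n$. \qed

\section{Wild sectors} \label{sec:wild}

In this section $k$ is perfect and $\X$ is a smooth proper Deligne--Mumford stack, which we may assume to be connected. We first bound the classes which can be ramified. We then place them in an algebraic group, on which the vanishing of a residue is a closed condition.

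\subsection{Boundedness}

\begin{lemma} \label{lem:algebraic}
A ramified $b \in \Br \X$ has non-zero residue along some wild sector.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:wild}(1) there is a loop $x \in \X(F((t)))$ with $\partial_xb \neq 0$. We have $k \subseteq F$ as $k$ is perfect. Lift $x$ to a smooth affine chart $U \to \X$ \cite[Thm.~6.3]{LMB}. The set $U(F(t)^{\h})$ is dense in $U(F((t)))$ by the implicit function theorem, and evaluation of $b$ is locally constant \cite[Lem.~5.9]{LS}. So we may assume that $x \in U(F(t)^{\h})$. Then $x$ is defined over $F_0(t)^{\h}$ for some subfield $F_0 \subseteq F$ which is finitely generated over $k$.
\end{proof}

\begin{lemma} \label{lem:bounded}
\hfill
\begin{enumerate}
\item The group $\Br \X$ is torsion, and a single positive integer kills $\partial_x b$ for all $x$ and $b$.
\item If $k$ is algebraically closed, then for some power $q$ of $p$ the group $(\Br \X)\{p\}$ is the sum of $(\Br \X)[q]$ and a divisible group.
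\end{enumerate}
\end{lemma}
\begin{proof}
There is a finite surjection $Z \to \X$ from an integral scheme \cite[Thm.~16.6]{LMB}, and $Z$ is proper. If its fibres have degree at most $d_0$, then every loop lifts to $Z$ over an extension $L$ of degree at most $d_0$, and so extends to $\O_L$. By \eqref{eqn:degree}, all residues are killed by $d_0!$.

Let $Z' \to Z$ be an alteration with $Z'$ smooth and projective \cite{dJ}. Over a dense open substack, $Z' \to \X$ is finite and flat of some degree $d$. By (B1) and (B2), the kernel of $\Br \X \to \Br Z'$ is killed by $d$. In particular $\Br \X$ is torsion.

Let $k$ be algebraically closed and $M = (\Br \X)\{p\}$. The group $(\Br Z')\{p\}$ is the direct sum of finitely many copies of $\Q_p/\Z_p$ and a group of finite exponent (\cite[II.5]{Ill}, see \cite[Appendix]{Sko}). So the image of $p^cM$ in $\Br Z'$ is cofinitely generated for large $c$. The group $dp^cM$ is a quotient of this image, so it is cofinitely generated as well. Hence $qM$ is divisible for some power $q$ of $p$, and then $M = M[q] + qM$.
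\end{proof}

\subsection{Families of Brauer classes}
The following is Milne's argument for varieties \cite[\S\S1--2]{Mil}. A \emph{perfect group} is the perfection of a commutative affine algebraic group.

\begin{lemma} \label{lem:representable}
Let $q$ be a power of $p$. On perfect affine $k$-schemes, the \'etale sheaf associated to $T \mapsto \H^i(\X \times T,\mu_q)$ is represented by a perfect group. If $k$ is finite, then $\H^i(\X,\mu_p)$ is finite.
\end{lemma}
\begin{proof}
Sheaves represented by perfect groups are closed under kernels, cokernels and extensions. By d\'evissage we may therefore take $q=p$. We have $\H^i(\X \times T,\mu_p) = \H^{i-1}_{\text{\'et}}(\X \times T, \O^\times/\O^{\times p})$. On the \'etale site of $\X \times T$ there is an exact sequence
$$0 \to \O^\times/\O^{\times p} \xrightarrow{\dlog} Z^1 \xrightarrow{1-C} \Omega^1 \to 0,$$
where $Z^1$ is the sheaf of closed forms and $C$ is the Cartier operator. On $\X$, the sheaf $\Omega^1$ and the Frobenius push-forward of $Z^1$ are coherent. So they have finite-dimensional cohomology \cite[Thm.~11.6.1]{Ols16}. Their cohomology on $\X \times T$ is obtained by tensoring with $\O(T)$, and is thus represented by vector groups. Both claims follow from the long exact sequence.
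\end{proof}

Now let $k$ be algebraically closed, and let $B$ be the perfect group obtained for $i=2$. Then $B(k) = \H^2(\X,\mu_q)$, which surjects onto $(\Br \X)[q]$.

\begin{lemma} \label{lem:closed}
For each wild sector $(F,x)$, the kernel of $\partial_x$ on $B(k)$ is Zariski closed.
\end{lemma}
\begin{proof}
The kernel is a subgroup, so it suffices to show that it is constructible. There is an affine \'etale cover $T \to B$ and a class $\beta \in \Br(\X \times T)$ whose fibre $\beta_\theta$ at $\theta \in T(k)$ is the class given by the image of $\theta$ in $B(k)$. By noetherian induction we may replace $T$ by an irreducible closed subscheme. It then suffices to show that, on a dense open subset of $T$, the residue $\partial_x\beta_\theta$ vanishes either everywhere or nowhere.

Let $R = F^{\mathrm{perf}} \otimes_k \O(T)$. This is a perfect domain; let $E$ be its fraction field. For $0 \neq g \in R$, let $R_g\{t\}$ be the henselisation of $R[1/g][t]$ along $t=0$. The colimit of the rings $R_g\{t\}[1/t]$ is $E(t)^{\h}$. Pull $\beta$ back along $x$ and apply \eqref{eqn:Witt} over $E(t)^{\h}$. Since Brauer groups commute with filtered colimits, for some $g$ we have
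$$\beta(x) = \beta_0 + (\chi,t) \in \Br R_g\{t\}[1/t], \qquad \beta_0 \in \Br R[1/g], \quad \chi \in \H^1(R[1/g],\Z/q\Z).$$
On the dense open set of $\theta$ for which $g(\theta) \neq 0$ in $F^{\mathrm{perf}}$, specialisation gives $\partial_x\beta_\theta = \chi_\theta$.

Perfection does not change the \'etale site. So $\chi$ comes from a $\Z/q\Z$-cover of a dense open subset of $S \times T_0$, where $S$ is a variety with function field $F$ and $T_0$ is a variety with perfection $T$. We have $\chi_\theta = 0$ exactly when the fibre of this cover over $\theta$ has $q$ irreducible components. The number of components is constant on a dense open subset of $T_0$ \cite[9.7.8]{EGA}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wild}(2)}
The group $\Br \X$ is torsion, and Theorem~\ref{thm:sectors}(1a) deals with its prime-to-$p$ part. We need finitely many wild sectors which detect all ramified elements of $M = (\Br \X)\{p\}$.

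Let $k$ be finite. Then $M[p]$ is finite by Lemma~\ref{lem:representable}, so $M$ is an extension of a finite group by a divisible group. By Lemma~\ref{lem:bounded}(1), all residues vanish on divisible subgroups. So it suffices to apply Lemma~\ref{lem:algebraic} to finitely many classes.

Let $k$ be algebraically closed. By Lemma~\ref{lem:bounded} it suffices to consider $M[q]$, and hence $B(k)$. By Lemma~\ref{lem:algebraic}, the unramified elements of $B(k)$ are those in the kernel of $\partial_x$ for all wild sectors. These kernels are closed by Lemma~\ref{lem:closed}, and $B$ is a noetherian topological space. So finitely many of them have the same intersection. \qed

\section{Brauer group of $BG$} \label{sec:BG}

Let $G$ be a linear algebraic group. A class in $\Br BG$ which vanishes at the trivial torsor is the class of a gerbe $BE \to BG$, for a central extension
$$1 \to \Gm \to E \to G \to 1.$$
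Evaluating the class is the same as applying the connecting map $\H^1(K,G) \to \Br K$. The class is algebraic if and only if $E$ splits over $k^{\mathrm{sep}}$. Over a perfect field, taking the torsor of splittings identifies these algebraic classes with $\H^1(k,\widehat G)$. A perfect field has no $p$-torsion in its Brauer group, so there every $p$-primary class vanishes at the trivial torsor.

\subsection{Quasi-finite fields}
Recall that a field is quasi-finite if it is perfect and has absolute Galois group $\widehat{\Z}$.

\begin{proposition} \label{prop:quasi-finite}
Let $G$ be a linear algebraic group over a quasi-finite field $F$ of characteristic $p$. Then $(\Brun BG)\{p\} = 0$.
\end{proposition}
\begin{proof}
Let $b \in \Br BG$ be non-zero and $p$-primary, and let $K = F((t))$. As $\Br F[[t]] = 0$, it suffices to show that $b$ takes two different values on $\H^1(K,G)$, possibly after a finite extension of $F$.

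\emph{Step 1: reduction to the normaliser of a torus.} Let $T$ be a maximal torus of $G$ and $N$ its normaliser. Let $V$ be a generically free representation of $G$. By (B1), the group $\Br BG$ injects into the Brauer group of the generic point of $[V/G]$. Every $G$-torsor over a field reduces to $N$, because every twist of $G$ has a maximal torus. So $b$ is non-zero on $BN$, and we may assume that $G = N$.

Then $G^0$ is nilpotent, so $G^0 = T \times U$ with $U$ unipotent. Likewise $E^0 = \widetilde T \times \widetilde U$, where the torus $\widetilde T$ is the preimage of $T$ and $\widetilde U \cong U$. Let $W = \pi_0(G)$. Choose a finite extension $F_1/F$ which splits $\widetilde T$ and for which $G(F_1) \to W(\bar F)$ is surjective. The finite group $\Delta = W(F_1) \rtimes \Gal(F_1/F)$ acts on the sequence of character lattices
$$0 \to X^*(T) \to X^*(\widetilde T) \to \Z \to 0.$$
Let $c \in \H^1(\Delta,X^*(T))$ be its class. It depends additively on $b$, so it is $p$-primary.

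\emph{Step 2: we have $c \neq 0$.} Otherwise there is an invariant character $\lambda$ of $\widetilde T$ which is the identity on $\Gm$. Then $\ker \lambda \times \widetilde U$ is a normal subgroup of $E$ which maps isomorphically onto $G^0$. So $b$ comes from a central extension of $W$. The groups $\H^2(W(\bar F),\bar F^\times)$ and $\H^1(F,\widehat W)$ are killed by integers prime to $p$, because $\bar F^\times$ is uniquely $p$-divisible. Hence so is $b$, which is a contradiction.

\emph{Step 3: a torsor with large monodromy.} Let $\Delta_p$ be a Sylow $p$-subgroup of $\Delta$. Then $c$ is non-zero on $\Delta_p$. After replacing $F$ by an intermediate field, we may assume that $\Delta_p$ surjects onto the cyclic group $C = \Gal(F_1/F)$.

The preimage of $\Delta_p$ in $(G(F_1)/T(F_1)) \rtimes C$ is an extension of $\Delta_p$ by $U(F_1)$, so it is a locally finite $p$-group. It therefore has a finite subgroup $\Pi$ which surjects onto $\Delta_p$. As $T(F_1)$ is uniquely $p$-divisible, $\Pi$ lifts to a subgroup of $G(F_1) \rtimes C$.

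We claim that $\Gamma_K \to C$ lifts to a surjection $\Gamma_K \to \Pi$. Let $\Pi_0$ be the intersection of $\ker(\Pi \to C)$ with the Frattini subgroup of $\Pi$. Then $\Pi/\Pi_0 \cong C \times (\Z/p\Z)^a$ over $C$, for some $a$. Since $K/\wp(K)$ is infinite, there is a surjective lift $\Gamma_K \to \Pi/\Pi_0$. It lifts to $\Pi$ because $\mathrm{cd}_p K \leq 1$ \cite[II.2.2]{SerGC}. This last lift is surjective since $\Pi_0$ lies in the Frattini subgroup.

\emph{Step 4: duality.} The map $\Gamma_K \to \Pi \subseteq G(F_1) \rtimes C$ defines a cocycle $\psi \in Z^1(K,G)$. Twisting by $\psi$ gives an extension of $K$-tori
$$1 \to \Gm \to \widetilde T_\psi \to T_\psi \to 1,$$
and $\Gamma_K$ acts on their characters through its surjection onto $\Delta_p$. Up to sign, the connecting map $\delta: \H^1(K,T_\psi) \to \Br K$ is cup product with $c|_{\Delta_p} \neq 0$. Local class field theory holds for $K$ \cite[XIII]{SerLF}, so this pairing is perfect by Tate--Nakayama duality \cite[Thm.~3.1.5]{NSW}. Choose $z$ with $\delta(z) \neq 0$. By \cite[I.5.7, Prop.~44]{SerGC}, the value of $b$ at the image of $z$ in $\H^1(K,G_\psi) \cong \H^1(K,G)$ is $b(\psi) + \delta(z)$. This differs from $b(\psi)$.
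\end{proof}

\subsection{Proof of Theorem \ref{thm:BG}}
Let $b \in (\Brun BG)\{p\}$, with central extension $E$, and let $\sigma \in \Gamma_k$. Take indeterminates $z_{n,i}$ for $n \geq 1$ and $i \in \Z/n\Z$. Extend $\sigma$ to an automorphism of an algebraic closure of $\bar k(z_{n,i})$ with $z_{n,i} \mapsto z_{n,i+1}$. Its fixed field $F$ is perfect, and $\Gamma_F$ is topologically generated by this extension. As $z_{n,0}$ has degree $n$ over $F$, the field $F$ is quasi-finite. By Proposition~\ref{prop:quasi-finite}, the extension $E_F$ splits. Every character of $E_{\bar F}$ is defined over $\bar k$, so $E_{\bar k}$ has a splitting fixed by $\sigma$. Hence $b$ is algebraic and its class lies in $\Sha^1_{\mathrm{cyc}}(k,\widehat G)$.

Conversely let $c \in \Sha^1_{\mathrm{cyc}}(k,\widehat G)$. The corresponding Brauer class is the pull-back of a class $b$ on $BM$, where $M$ is the quotient of $G$ of multiplicative type with character group $\widehat G$. Let $f: (B\mu_n)_F \to BM$ be a map. The component of $f^*b$ in $\H^1(F,\Z/n\Z) = \Hom(\Gamma_F,\Z/n\Z)$ is the image of $c$ under the induced map $\widehat G \to \Z/n\Z$. It vanishes on every procyclic subgroup, so it is zero. By Lemma~\ref{lem:formal}(1) and Theorem~\ref{thm:sectors}(2), the class $b$ is unramified. \qed

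\begin{remark}
The case relevant to Malle's conjecture is that of a finite \'etale group scheme $G$, and here $k$ may be imperfect. The classifying stack of a finite $p$-group is stably rational in characteristic $p$, by the theorem of Kuniyoshi and Gasch\"utz. Restricting to a Sylow subgroup over $k^{\mathrm{sep}}$, we see that every $p$-primary unramified class is algebraic. It is then constant, as $\Hom(G_{k^{\mathrm{sep}}},\Gm)$ has order prime to $p$. So by Theorem~\ref{thm:sectors}(1a), the group $\Brun BG/\Br k$ is the prime-to-$p$ part of $\Br_\mu BG/\Br k$.
\end{remark}

\section{Examples} \label{sec:examples}

\subsection{A ramified class which no gerbe detects} \label{sec:example}
Let $q \in \{p,p^2\}$, and let $C$ be the base change to $k$ of the smooth projective curve over $\F_p$ given by
$$y^q - y = t + t^{-1}.$$
The \'etale group scheme $H = \{a : a^q = a\}$, which is killed by $p$, acts on $C$ by translating $y$. The quotient map $t: C \to \P^1$ is totally ramified over $0$ and $\infty$. So $\mathrm{div}(t) = q(P_0 - P_\infty)$ for two $H$-invariant points $P_0$ and $P_\infty$. The line bundle $\O(P_0 - P_\infty)$, with its $q$th power trivialised by $t$, defines a $\mu_q$-torsor $\tau'$ on $[C/H]$. Let $\tau$ be its push-out along $\mu_q \to \mu_p$, $\zeta \mapsto \zeta^{q/p}$.

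The equation $z^p - z = t$ defines a $\Z/p\Z$-cover $\chi$ of $C$. It is \'etale, because $t \equiv -t^{-1}$ modulo $\wp(k(C))$. It is non-trivial, since otherwise $C \to \P^1$ would have a subcover of degree $p$ which is unramified over $0$. Put
$$\X_q = [C/H] \times C, \qquad b_q = \mathrm{pr}_2^*\chi \cup \mathrm{pr}_1^*\tau \in (\Br \X_q)[p].$$
The generic point of $\X_q$ is $\Spec k(C)(t)$, where $t$ comes from the first factor. There $b_q = \pm(\chi,t)$, whose residue at $t=0$ is $\pm\chi \neq 0$. So $b_q$ is ramified.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Take $q = p^2$ and let $f: B_SA \to \X_q$. The group $A$ acts on $f^*\tau'$ through a homomorphism $A \to \mu_q$. This factors through a subgroup scheme of $H_S$, so it is killed by $p$. Hence $A$ acts trivially on $f^*\tau$. It also acts trivially on $f^*\chi$, since $\chi$ comes from a scheme. So both torsors descend to $S$, and so does their cup product $f^*b_q$.
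\end{proof}

\subsection{Wild component groups}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
One implication is Theorem~\ref{thm:sectors}(2a). Suppose that $p$ divides $|\pi_0(G)|$, and let $G' \subseteq G$ be the preimage of a subgroup $\Z/p\Z$. Take $q=p$ in \S\ref{sec:example}. Let $G'$ act on the first factor of $C \times C$ through $H = \Z/p\Z$, and put $Y = G \times^{G'} (C \times C)$. Then $Y$ is smooth and proper, and
$$[Y/G] = \X_p \times_{B(\Z/p\Z)} BG'.$$
There is no non-trivial homomorphism $\mu_n \to \Z/p\Z$, so $b_p \in \Br_\mu \X_p$. By Lemma~\ref{lem:formal}(1), its pull-back lies in $\Br_\mu [Y/G]$.

By the Jordan decomposition, $G'(k)$ contains a cyclic $p$-group which surjects onto $\Z/p\Z$. Over a field of characteristic $p$, every $\Z/p\Z$-torsor lifts to this cyclic group. So every field-valued point of $\X_p$ lifts to $[Y/G]$, and the pull-back of $b_p$ is ramified.
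\end{proof}

\subsection{Many wild sectors at one point}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(3)]
Let $m \geq 2$ be prime to $p$. Let $k$ be a finite field containing the $m$th roots of unity, and let $a \in k \setminus \wp(k)$. Consider the smooth projective curves
$$C_1: y_1^p - y_1 = x_1^m + a, \qquad C_2: y_2^p - y_2 = x_2^m,$$
and let $\X = [(C_1 \times C_2)/(\Z/p\Z)]$ for the diagonal action. Its only stacky point lies over $x_1 = x_2 = \infty$. With $z = y_1-y_2$, its affine part is the surface
$$z^p - z = x_1^m - x_2^m + a.$$

For $\zeta \in \mu_m(k) \setminus \{1\}$ put
$$f_\zeta = \frac{x_1 - \zeta x_2}{x_1-x_2}, \qquad b_\zeta = [a,f_\zeta).$$
Along each zero or pole of $f_\zeta$ we have $x_1^m = x_2^m$, so $a = \wp(z)$ in the residue field. Thus $b_\zeta$ extends over all points of codimension $1$, and $b_\zeta \in \Br \X$ by (B1).

Consider the loop over $k((t))$ given by
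$$z = 0, \qquad x_2 = t^{-1}, \qquad x_1 = \zeta t^{-1}(1 - at^m)^{1/m}.$$
Along it $f_\zeta$ has valuation $m$, and $f_{\zeta'}$ is a unit for $\zeta' \neq \zeta$. So the $b_\zeta$ span an $\F_p$-vector space of dimension $m-1$, all of whose non-zero elements are ramified.

On the other hand, by \cite[Lems.~5.8, 5.9]{LS}, any loop can be moved into the open set where all the $f_\zeta$ are invertible without changing the values of the $b_\zeta$. So its residue map sends this vector space into the group generated by the Artin--Schreier character of $a$, which has order at most $p$. As $\X$ has no non-trivial sectors, we need $r \geq m-1$.
\end{proof}

\end{document}
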